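\documentclass[11pt,a4paper]{article}
\usepackage{tikz,amssymb,amsmath,amsthm}
\usepackage[textheight=25cm,textwidth=16cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\B{\{0,1\}}
\def\val{\mathrm{val}}
\def\pa{\rightsquigarrow}

\title{Connections between positive and negative cycles and the\\ complexity of the positive feedback number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Boolean network has at most $2^{\tau^+}$ fixed points, where $\tau^+$ is the least number of vertices meeting all the positive cycles of its interaction graph. Computing $\tau^+$ amounts to finding a smallest set of vertices meeting all the even cycles of a digraph. Whether this problem is fixed-parameter tractable was left open in the study of backdoors for argumentation and for answer set programming. We prove that it is W[1]-hard. Under the Exponential Time Hypothesis, we show moreover that exhaustive search is optimal up to a logarithmic factor in the exponent, and that there is no fixed-parameter approximation scheme. The difficulty comes from the connections between positive and negative cycles: it disappears if only a bounded number of negative cycles meet a positive one. The reduction works for every efficiently decidable set of cycle lengths which, like its complement, has polynomial gaps. As a consequence, unless $\mathrm{FPT}=\mathrm{W}[1]$, meeting the directed cycles with length in an ultimately periodic set is fixed-parameter tractable exactly when this set is finite or cofinite.
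\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A {\em Boolean network} is a map $f:\B^n\to\B^n$. Depending on the context, its fixed points represent the stable states of a gene network, the kernels of a digraph, or the stable extensions of an argumentation framework. The {\bf interaction graph} $G$ of $f$ has vertex set $[n]:=\{1,\dots,n\}$. It has a positive arc from $u$ to $v$ if raising $x_u$ can raise $f_v(x)$, and a negative one if raising $x_u$ can lower $f_v(x)$. Throughout, paths and cycles are directed and have no repeated vertex. A cycle is {\em positive} if its number of negative arcs is even, and {\em negative} otherwise.

\medskip
The {\bf positive feedback number} $\tau^+$ of $G$ is the least size of a set of vertices meeting every positive cycle. Aracena \cite{A08} proved that a fixed point is determined by its values on such a set, so that $f$ has at most $2^{\tau^+}$ fixed points. Computing $\tau^+$ is NP-hard \cite{MAG08}. Since the bound is mostly useful when $\tau^+$ is small, the relevant question is whether the problem is {\em fixed-parameter tractable}. Here and below, $h$ stands for an arbitrary computable function.

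\begin{question}\label{question}
Can one decide in time $h(k)\,n^{O(1)}$ whether a signed digraph on $n$ vertices satisfies $\tau^+\leq k$?
\end{question}

Subdividing the positive arcs turns positive cycles into cycles of even length, and making all arcs negative does the converse. So the question is equally about meeting the even cycles of a digraph with $k$ vertices. In this form it was left open by Dvo\v{r}\'ak, Ordyniak and Szeider \cite{DOS12}, for whom $k$ is the distance from an argumentation framework to one without even cycle. It was also left open by Fichte and Szeider \cite{FS15}, for whom $k$ is the size of a deletion backdoor into the logic programs without (bad) even directed cycle.

\medskip
Two deep theorems settle the extreme cases. The first is due to Robertson, Seymour and Thomas \cite{RST99} and to McCuaig \cite{M04}, and the second to Chen, Liu, Lu, O'Sullivan and Razgon \cite{CLLOR08}.

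\begin{theorem}\label{thm:even}
One can decide in polynomial time whether a signed digraph has a positive cycle.
\end{theorem}

\begin{theorem}\label{thm:dfvs}
One can decide in time $4^kk!\,n^{O(1)}$ whether a digraph has a set of at most $k$ vertices meeting all its cycles.
\end{theorem}

By Theorem~\ref{thm:even}, exhaustive search decides whether $\tau^+\leq k$ in time $n^{k+O(1)}$. By Theorem~\ref{thm:dfvs}, the answer to Question~\ref{question} is affirmative when there is no negative cycle. The strongest general result we know is due to Gorsky, Kawarabayashi, Kreutzer and Wiederrecht \cite{GKKW24}. Their quarter-integral Erd\H{o}s--P\'osa theorem for even cycles is algorithmic, and approximates $\tau^+$ within a function of $\tau^+$.

\medskip
Our main result answers Question~\ref{question} in the negative, unless $\mathrm{FPT}=\mathrm{W}[1]$. We write ETH for the Exponential Time Hypothesis, and refer to \cite{book} for parameterized complexity.

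\begin{theorem}\label{thm:main}
Consider the problem of deciding, given a signed digraph and $k$, whether $\tau^+\leq k$.
\begin{itemize}
\item[$(i)$] It is {\em W[1]}-hard with parameter $k$.
\item[$(ii)$] Under ETH, it cannot be solved in time $h(k)\,n^{o(k/\log k)}$.
\item[$(iii)$] Under ETH, there is $\varepsilon>0$ such that the case $\tau^+\leq k$ cannot be distinguished from the case $\tau^+>(1+\varepsilon)k$ in time $h(k)\,n^{O(1)}$.
\end{itemize}
\end{theorem}

Our construction bears a resemblance to an idea of Richard \cite{R18}: the effect of a positive cycle depends on how it is connected to negative cycles. To see this effect, he opens a cycle at a well-chosen place, examines the strong components that remain, and reads the signs of paths from a two-coloring. He uses this to bound the number of fixed points. In our gadgets, such connections store information. If a positive cycle is covered by suitable negative cycles, then the coloring left after deleting one of its vertices records which vertex was deleted.

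\begin{example}\label{ex}
The signed digraph below has a single positive cycle, $1\to2\to\cdots\to7\to1$. Delete one of its vertices, say $j$, and let $i\neq j$ be even. All the remaining paths from $o$ to $i$ are positive if $i<j$, and they are all negative if $i>j$.
\begin{center}
\begin{tikzpicture}
\foreach \i in {1,...,7}{\node (v\i) at (1.6*\i,0){$\i$};}
\node (o) at (6.4,-1.7){$o$};
\foreach \i/\j in {1/2,2/3,3/4,4/5,5/6,6/7}{
\path[->,thick,bend left=15]
(v\i) edge node[above=-0.5mm]{{\scriptsize$+$}} (v\j)
(v\j) edge node[below=-0.5mm]{{\scriptsize$-$}} (v\i);}
\path[->,thick]
(v7) edge[out=130,in=50,looseness=0.5] node[above=-0.5mm]{{\scriptsize$+$}} (v1)
(o) edge[out=180,in=-60,looseness=0.7] node[below]{{\scriptsize$+$}} (v1)
(o) edge[out=0,in=-120,looseness=0.7] node[below]{{\scriptsize$+$}} (v7);
\end{tikzpicture}
\end{center}
A positive path returning from $i$ to $o$ thus rules out $j>i$, and a negative one rules out $j<i$.
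\end{example}

The construction needs very little from parity. Let $L$ be a set of positive integers. An {\bf $L$-transversal} of a digraph is a set of vertices meeting every cycle with length in $L$, and $\tau_L$ is the least size of such a set. We say that $L$ is {\bf mixed} if membership of $t$ in $L$ can be decided in time polynomial in $t$, and if there is a constant $c$ such that every interval $[t,t^c]$ with $t\geq2$ contains an integer in $L$ and an integer outside $L$. The even numbers, the odd numbers, the multiples of any $p\geq2$ and the primes are mixed sets.

\begin{theorem}\label{thm:general}
For every mixed set $L$, the three assertions of Theorem~\ref{thm:main} hold for unsigned digraphs, with $\tau_L$ in place of $\tau^+$.
\end{theorem}

Theorem~\ref{thm:main} is the case of the even numbers. Together with an algorithm of G\"oke, Marx and Mnich \cite{GMM20}, Theorem~\ref{thm:general} gives a dichotomy.

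\begin{corollary}\label{cor:dichotomy}
Let $L$ be ultimately periodic. Deciding whether $\tau_L\leq k$ is fixed-parameter tractable if $L$ is finite or cofinite, and {\em W[1]}-hard otherwise.
\end{corollary}

Finally, connections between the two kinds of cycles are necessary for hardness.

\begin{theorem}\label{thm:few}
For every fixed $q$, deciding whether $\tau^+\leq k$ is fixed-parameter tractable on the signed digraphs in which at most $q$ negative cycles share a vertex with a positive cycle.
\end{theorem}

The closest earlier result is due to Lokshtanov, Ramanujan, Saurabh and Zehavi \cite{LRSZ20}. They proved W[1]-hardness, and conditional inapproximability, for the {\em odd} cycles of a digraph, so this case of Theorem~\ref{thm:general} is not new. Hardness is also known for those sets $L$ for which detecting one cycle is already NP-hard, as happens for many residue classes \cite{APY91}. In undirected graphs, both the odd and the even problems are fixed-parameter tractable \cite{RSV04,MRRS12}.

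\medskip
The outline of our reduction comes from the work of Pilipczuk and Wahlstr\"om on directed multicuts \cite{PW18}; see also \cite{LRSZ20}. Values are chosen by cutting paths, they are synchronized by bidirected paths, and one deletion in a grid must cut both a row and a column. Even cycles raise a new obstacle. Reductions of this kind rely on vertices that cannot be deleted, which are usually obtained by duplication. This is harmless for odd cycles, because an odd closed walk contains an odd cycle. But duplicating the only common vertex of two odd cycles creates an even one. Our construction therefore duplicates nothing, and protects its vertices by a tight counting argument.

\medskip
Section~\ref{sec:preliminaries} collects the tools. The gadgets are described in Section~\ref{sec:gadgets} and assembled in Section~\ref{sec:hardness}, which proves Theorem~\ref{thm:general}. Section~\ref{sec:tractability} proves Corollary~\ref{cor:dichotomy} and Theorem~\ref{thm:few}, and Section~\ref{sec:conclusion} lists some questions.

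%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A mixed set $L$ is fixed until the end of Section~\ref{sec:hardness}. We work with digraphs whose arcs have positive integer {\em lengths}, the length of a path or a cycle being the sum of the lengths of its arcs. By analogy with the even case, a cycle is called {\em positive} if its length is in $L$, and {\em negative} otherwise. Replacing each arc of length $\ell$ by a path with $\ell$ arcs does not change $\tau_L$, since every cycle through a new vertex contains the tail of the original arc. So lengths can be used freely, as long as they are polynomially bounded.

\medskip
A {\em coloring} of $G$ assigns an integer $x_v$ to each vertex $v$. We denote by $G(x)$ the spanning subgraph formed by the arcs $u\to v$ of length $x_v-x_u$. Every path of $G(x)$ from $u$ to $v$ then has length $x_v-x_u$. With colors and lengths taken modulo two, this is the subgraph $G(x)$ of \cite{R18}.

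\medskip
A {\em constraint system} $\Phi$ consists of variables with domain $[d]$, where $d\geq2$, and of $m$ {\em constraints}. A constraint $(\xi,\xi',R)$, with $R\subseteq[d]^2$, requires the pair of values of the variables $\xi$ and $\xi'$ to be in $R$. Each constraint thus contains two {\em occurrences} of variables, and we assume that every variable occurs. We use the following known facts.

\begin{theorem}\label{thm:csp}
\leavevmode
\begin{itemize}
\item[$(i)$] Satisfiability of constraint systems is {\em W[1]}-hard with parameter $m$.
\item[$(ii)$] Under ETH, it cannot be decided in time $h(m)\,d^{o(m/\log m)}$.
\item[$(iii)$] Under ETH, there are constants $\Delta$ and $\kappa>0$ with the following property. Among the systems in which every variable has at most $\Delta$ occurrences, the satisfiable ones cannot be distinguished in time $h(m)\,d^{O(1)}$ from those in which every assignment violates at least $\kappa m$ constraints.
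\end{itemize}
\end{theorem}

Part $(i)$ is the usual encoding of the clique problem \cite{book}, and $(ii)$ is due to Marx \cite{M10}. Part $(iii)$ is the theorem of Guruswami, Lin, Ren, Sun and Wu \cite{GLRSW24}, followed by the standard degree reduction with expanders \cite{D07}, which keeps the domain and loses a constant factor in the gap.

\medskip
We also need an arithmetic lemma. For the even numbers, it only says that one of two coprime integers is odd.

\begin{lemma}\label{lem:shift}
Let $\delta,\delta'$ be coprime positive integers and let $\theta\geq2$. There are $\gamma\in\{\delta,\delta'\}$ and integers $\lambda,\mu\geq\theta$ such that
\[
\lambda\in L,\qquad\lambda+\gamma\notin L,\qquad\mu\notin L,\qquad\mu+\gamma\in L.
\]
These integers, and the time needed to find them, are bounded by a polynomial in $\theta+\delta+\delta'$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $\chi$ be the indicator function of $L$ and let $D=\delta\delta'$. As $L$ is mixed, we can find polynomially bounded integers $s_1\geq\theta$, $s_2\geq s_1+D$ and $s_3\geq s_2+D$ at which $\chi$ takes the values $0,1,0$. We search for $\lambda$ and $\mu$ in $J=[\theta,s_3]$. Suppose that the search fails. Then, for each $\gamma\in\{\delta,\delta'\}$, the difference $\chi(s+\gamma)-\chi(s)$ is non-negative throughout $J$ or non-positive throughout $J$.

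\medskip
Suppose first that the same alternative holds for $\delta$ and $\delta'$. Every integer at least $D$ is a sum of copies of $\delta$ and $\delta'$. So the sequence $\chi(s_1),\chi(s_2),\chi(s_3)$ is monotone, which is false.

\medskip
Otherwise, by symmetry, $\chi(s+\delta)\leq\chi(s)\leq\chi(s+\delta')$ for all $s\in J$. Write $p\delta=1+p'\delta'$ with $1\leq p\leq\delta'$ and $p'\geq0$. If $s_1\leq s<s_2$, then $s+p\delta\leq s_3$, and therefore
\[
\chi(s)\geq\chi(s+p\delta)=\chi(s+1+p'\delta')\geq\chi(s+1).
\]
This gives $\chi(s_1)\geq\chi(s_2)$, which is false again.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rings and selectors}\label{sec:gadgets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $d\geq2$. Since $L$ is mixed, we can find integers $\alpha,\beta\geq4d+4$, bounded by a polynomial in $d$, such that
\[
\alpha\in L,\qquad\alpha+1\notin L,\qquad\beta\notin L,\qquad\beta+1\in L.
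\]

The {\bf ring} has the shape of Example~\ref{ex}. Its vertices are a {\em hub} $o$ and the integers $1,\dots,2d+1$. Its arcs are the following, where $1\leq j\leq2d$:
\[
\begin{array}{c|c|c|c|c|c}
\text{arc}&j\to j+1&j+1\to j&2d+1\to1&o\to1&o\to2d+1\\\hline
\text{length}&1&\alpha&\alpha-2d&\alpha-2d+1&1
\end{array}
\]
Its {\em main cycle} $1\to2\to\cdots\to2d+1\to1$ has length $\alpha$, and is thus positive.

\medskip
For $j\leq2d$, the {\em ascending path} $o,1,2,\dots,j$ has length $\varphi(j):=\alpha-2d+j\leq\alpha$. The {\em descending path} $o,2d+1,2d,\dots,j$ has length
\[
1+(2d+1-j)\alpha=\varphi(j)+\delta(j),\qquad\text{where}\quad\delta(j):=1+(2d-j)(\alpha+1).
\]
For $i\in[d]$, the integers $\delta(2i-1)$ and $\delta(2i)$ are coprime: they differ by $\alpha+1$ and are congruent to $1$ modulo $\alpha+1$. So Lemma~\ref{lem:shift} provides a vertex $t_i\in\{2i-1,2i\}$ and integers $\lambda_i,\mu_i>\alpha+d$ such that
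\begin{equation}\label{eq:lm}
\lambda_i\in L,\qquad\lambda_i+\delta(t_i)\notin L,\qquad\mu_i\notin L,\qquad\mu_i+\delta(t_i)\in L.
\end{equation}
We call $t_1,\dots,t_d$ the {\em terminals}. A path of the ring from $o$ to $t_i$ is {\em short} if its length is $\varphi(t_i)$, and {\em long} if its length is $\varphi(t_i)+\delta(t_i)$. The {\em value} of a vertex $j$ of the main cycle is $\min(d,\lceil j/2\rceil)$. In particular, $t_c$ has value $c$.

\begin{lemma}\label{lem:ring}
Let $c\in[d]$.
\begin{itemize}
\item[$(i)$] After deleting one vertex of value $c$, the ring still has a short path from $o$ to $t_i$ for every $i<c$, and a long one for every $i>c$.
\item[$(ii)$] After deleting $t_c$, the ring has only negative cycles. Moreover, every path from $o$ to $t_i$ is short if $i<c$, and long if $i>c$.
\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof}]
If $j$ has value $c$, then $t_i<j$ for $i<c$ and $t_i>j$ for $i>c$. So the ascending and descending paths give $(i)$.

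\medskip
Let $H$ be the ring without $t_c$. It consists of $o$ and of two bidirected paths: a left one on the vertices $j<t_c$, possibly empty, and a right one on the vertices $j>t_c$. No arc enters $o$ and no arc leaves the left path. Hence the only cycles of $H$ are of the form $j\to j+1\to j$. They have length $\alpha+1$ and are negative.

\medskip
Color $H$ by $x_o=0$, by $x_j=\varphi(j)$ on the left, and by $x_j=1+(2d+1-j)\alpha$ on the right. Then $H(x)$ contains the arcs leaving $o$, the arc $2d+1\to1$ if it is present, the ascending arcs on the left and the descending arcs on the right. A path starting at $o$ can enter the right path only at $2d+1$ and the left path only at $1$. As it repeats no vertex, it descends on the right and ascends on the left, so it lies in $H(x)$. If it ends at $t_i$, its length is therefore $x_{t_i}$, which proves $(ii)$.
\end{proof}

A {\bf selector} is a path $0\to1\to\cdots\to d+1$ with arcs of length $1$, together with a {\em closing arc} $d\to1$ of length $\alpha-d+1$. Its {\em main cycle} $1\to\cdots\to d\to1$ has length $\alpha$ and is positive. The {\em value} of a vertex $c$ of this cycle is $c$.

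\medskip
{\em Reversed} rings and selectors are obtained by reversing every arc, keeping lengths and values. Lemma~\ref{lem:ring} holds for a reversed ring, with paths from $t_i$ to $o$.

\medskip
We now couple these gadgets. In what follows:
\begin{itemize}
\item $A$ is a ring, with hub $a$ and terminals $a_i$;
\item $B$ is a reversed ring, with hub $b$ and terminals $b_i$;
\item $Y$ and $Z$ are selectors, with vertices $y_i$ and $z_i$;
\item $W$ is a reversed selector, with vertices $w_i$.
\end{itemize}
There are four types of {\bf couplings}. Each adds the arcs written $\to$ in the following table, for all $i\in[d]$. The symbol $\pa$ stands for a path inside a ring, or for a possibly trivial path inside a selector that avoids the closing arc.
\[
\begin{array}{c|l|c}
\text{type}&\qquad\quad\text{cycles of index }i&\text{length}\\\hline
AY&a\pa a_i\to y_{i+1}\pa y_{d+1}\to a&\lambda_i\\
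AW&a\pa a_i\to w_{i-1}\pa w_0\to a&\mu_i\\
ZB&b\to z_0\pa z_{i-1}\to b_i\pa b&\mu_i\\
WB&b\to w_{d+1}\pa w_{i+1}\to b_i\pa b&\lambda_i
\end{array}
\]
The new arc at the hub has length $1$. The length of the new arc at the $i$th terminal is chosen so that the displayed cycle has the displayed length when its ring path is short. This is possible because the rest of that cycle has length at most $\alpha+d$. By (\ref{eq:lm}), we have the following rule.
\begin{quote}
$(*)$ {\em Cycles of types $AY$ and $WB$ are positive if their ring path is short, and negative if it is long. For types $AW$ and $ZB$, it is the other way round.}
\end{quote}

Given an $L$-transversal $S$, a ring or selector $X$, reversed or not, is {\em clean} if it contains exactly one vertex of $S$. This vertex lies on the main cycle of $X$, and we denote its value by $\val(X)$.

\begin{lemma}\label{lem:coupling}
If two coupled gadgets are clean then, according to the type of the coupling,
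\[
\val(A)\leq\val(Y),\qquad\val(W)\leq\val(A),\qquad\val(Z)\leq\val(B),\qquad\val(B)\leq\val(W).
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $i$ be the value of the selector. In all four types, the selector path of the cycles of index $i$ avoids $S$. Suppose that the inequality fails. For types $AY$ and $WB$, this means that $i$ is less than the value of the ring, and Lemma~\ref{lem:ring}$(i)$ gives a short ring path avoiding $S$. For types $AW$ and $ZB$, it means that $i$ is greater than the value of the ring, and we get a long ring path avoiding $S$. In both cases $S$ misses a positive cycle by $(*)$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hardness results}\label{sec:hardness}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All our lower bounds follow from one reduction.

\begin{theorem}\label{thm:reduction}
Let $\Phi$ be a constraint system with $m$ constraints and domain $[d]$, in which every variable has at most $\Delta$ occurrences. In time polynomial in $m+d$, one can construct a digraph $G$ such that:
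\begin{itemize}
\item[$(i)$] if $\Phi$ is satisfiable, then $\tau_L\leq13m$;
\item[$(ii)$] $\tau_L\geq13m$, and some assignment violates at most $2\Delta(\tau_L-13m)$ constraints.
\end{itemize}
\end{theorem}

We first describe $G$. Order the occurrences of each variable cyclically, and let $\eta^+$ be the successor of the occurrence $\eta$ (possibly $\eta^+=\eta$). For each occurrence $\eta$ we create six disjoint gadgets:
\begin{itemize}
\item a ring $A_\eta$ and a reversed ring $B_\eta$;
\item a selector $Y_\eta$ coupled to $A_\eta$, and a selector $Z_\eta$ coupled to $B_\eta$;
\item a reversed selector coupled to $A_\eta$ and to $B_\eta$, called the {\em inner link} of $\eta$;
\item a reversed selector coupled to $A_\eta$ and to $B_{\eta^+}$, called the {\em outer link} of $\eta$.
\end{itemize}
The first five gadgets form the {\em half} of $\eta$.

\medskip
Consider now a constraint $(\xi,\xi',R)$. Let $Y,Z$ be the selectors of its first occurrence and $Y',Z'$ those of the second. The {\em core} of the constraint consists of two new vertices $r,s$ and of one new vertex for each pair in $R$, called a {\em cell}. For $i,j\in[d]$ we add the following paths:
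\begin{itemize}
\item {\em row} $i$ starts at $y_{i-1}$, visits all the cells $(i,\cdot)$ by decreasing second coordinate, and ends at $z_{i+1}$;
\item {\em column} $j$ starts at $y'_{j-1}$, visits all the cells $(\cdot,j)$ by decreasing first coordinate, and ends at $z'_{j+1}$.
\end{itemize}
A row or a column without cell is a single arc.

\medskip
Lengths are given by a coloring $x$. The vertices $y_i$ and $y'_i$ get color $i$, the cell $(i,j)$ gets color $3d-i-j$, and the vertices $z_i$ and $z'_i$ get color $3d+i$. Colors increase strictly along rows and columns, and each of their arcs $u\to v$ receives length $x_v-x_u$. A {\em crossing} is a path from $\{y_0,y'_0\}$ to $\{z_{d+1},z'_{d+1}\}$ made of arcs of rows, arcs of columns, and non-closing arcs of the four selectors. All these arcs agree with the coloring, so every crossing has length
\[
M:=4d+1.
\]
Finally, we add seven arcs:
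\[
\begin{array}{c|c|c|c|c|c|c}
z_{d+1}\to r&z'_{d+1}\to r&z'_{d+1}\to s&r\to s&s\to y_0&s\to y'_0&r\to y'_0\\\hline
\alpha-M-2&\beta-M-2&\beta-M-1&1&1&2&3
\end{array}
\]
A {\em return} is a path from $\{z_{d+1},z'_{d+1}\}$ to $\{y_0,y'_0\}$ made of these arcs. The length of a cycle formed by one crossing and one return depends only on the ends of the crossing:
\begin{equation}\label{eq:table}
\begin{array}{c|cc}
&\text{to }z_{d+1}&\text{to }z'_{d+1}\\\hline
\text{from }y_0&\alpha\ \text{(positive)}&\beta\ \text{(negative)}\\
\text{from }y'_0&\alpha+1\ \text{(negative)}&\beta+1\ \text{(positive)}
\end{array}
\end{equation}
Two features of the returns will matter. The only return from $z_{d+1}$ to $y_0$ uses both $r$ and $s$. From $z'_{d+1}$ to $y'_0$, there is a return avoiding $r$ and a return avoiding $s$.

\medskip
This completes the construction, in which all lengths are polynomial in $d$. The core and the two halves of a constraint form its {\em block}. The $m$ blocks and the $2m$ outer links partition the vertices of $G$.

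\begin{lemma}\label{lem:complete}
If $\Phi$ is satisfiable, then $G$ has an $L$-transversal of size $13m$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Fix a satisfying assignment. For each occurrence of a variable with value $c$, we put in $S$ the $c$th terminal of its two rings and the vertex $c$ of its four selectors, links included. For each constraint whose variables have values $c$ and $c'$, we put in $S$ the cell $(c,c')$. Then $|S|=13m$, and we have to show that every cycle of $G-S$ is negative.

\medskip
We partition $G-S$ into {\em zones} on three levels. For an occurrence $\eta$ with value $c$:
\begin{itemize}
\item its {\em lower zone} consists of $A_\eta-S$, the vertices $y_i$ of $Y_\eta$ with $i>c$, and the vertices $w_i$ with $i<c$ of the links coupled to $A_\eta$;
\item its {\em upper zone} consists of $B_\eta-S$, the vertices $z_i$ of $Z_\eta$ with $i<c$, and the vertices $w_i$ with $i>c$ of the links coupled to $B_\eta$.
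\end{itemize}
For a constraint with values $(c,c')$:
\begin{itemize}
\item its {\em middle zone} consists of the core without the cell $(c,c')$, the vertices $y_i$ with $i<c$ and $z_i$ with $i>c$, and the vertices $y'_j$ with $j<c'$ and $z'_j$ with $j>c'$.
\end{itemize}

We claim that every arc of $G-S$ stays in a zone or goes to a strictly higher level. The arcs of the rings, the non-closing arcs of the selectors, and the arcs incident with a hub, with $r$ or with $s$ stay in a zone. A closing arc that survives goes from lower to middle in $Y_\eta$, from middle to upper in $Z_\eta$, and from lower to upper in a link. A coupling arc leaving a terminal of $A_\eta$ starts in the lower zone of $\eta$ and cannot end in another lower zone. Symmetrically, a coupling arc entering a terminal of $B_\eta$ ends in the upper zone of $\eta$ and cannot start in another upper zone. An arc of a row or a column starts in a lower zone or in the middle zone of its constraint, and ends in this middle zone or in an upper zone. This proves the claim. Hence every cycle $C$ of $G-S$ lies in a single zone.

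\medskip
Suppose that $C$ lies in the lower zone of an occurrence with value $c$. If $C$ is inside the ring, it is negative by Lemma~\ref{lem:ring}$(ii)$. Otherwise $C$ meets a selector. Within the zone, a selector can be left only through the hub, which $C$ visits once. So $C$ is a cycle of type $AY$ or $AW$, of some index $i$, and $i\neq c$ because $a_c\in S$. For type $AY$, the vertex $y_{i+1}$ is in the zone, so $i>c$, and the ring path is long by Lemma~\ref{lem:ring}$(ii)$. For type $AW$, the vertex $w_{i-1}$ is in the zone, so $i<c$ and the ring path is short. In both cases $C$ is negative by $(*)$.

\medskip
Suppose that $C$ lies in an upper zone. Within the zone, a selector can be entered only from the hub. So, as above, $C$ is inside the ring, or has type $ZB$ and index $i<c$, or has type $WB$ and index $i>c$. The ring path is short in the second case and long in the third, so $C$ is again negative.

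\medskip
Suppose finally that $C$ lies in the middle zone of a constraint with values $(c,c')$. This zone has no crossing from $y_0$ to $z_{d+1}$. Indeed, such a crossing would leave $Y$ along a row $i\leq c$ and enter $Z$ along a row $i'\geq c$. Between cells, the first coordinate is constant on row arcs and decreases on column arcs. So $i=i'=c$, and the crossing follows the whole of row $c$, which contains the deleted cell. In the same way, the zone has no crossing from $y'_0$ to $z'_{d+1}$.

\medskip
Colors increase along the arcs of the zone that avoid $r$ and $s$. So $C$ meets $\{r,s\}$, and it alternates between crossings and returns. Each crossing goes from $y_0$ to $z'_{d+1}$ or from $y'_0$ to $z_{d+1}$. If $C$ contained both kinds, it would contain disjoint returns from $z_{d+1}$ to $y_0$ and from $z'_{d+1}$ to $y'_0$. This is impossible, because the first one uses both $r$ and $s$. So $C$ has a single crossing, and it is negative by (\ref{eq:table}).
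\end{proof}

\begin{lemma}\label{lem:block}
Let $S$ be an $L$-transversal of $G$, and consider a constraint with relation $R$ and occurrences $\eta,\eta'$. Its block contains at least $11$ vertices of $S$. If it contains exactly $11$, then its ten gadgets are clean, and there is $(c,c')\in R$ such that
\[
\val(A_\eta)=\val(B_\eta)=c\qquad\text{and}\qquad\val(A_{\eta'})=\val(B_{\eta'})=c'.
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
Suppose that the block contains at most $11$ vertices of $S$. Each half has five disjoint main cycles, and thus at least five vertices of $S$. So at least one half has exactly five.

\medskip
Consider any half with exactly five vertices of $S$. Its gadgets $A,B,Y,Z,W$ are clean, and Lemma~\ref{lem:coupling} gives
\begin{equation}\label{eq:chain}
\val(Z)\leq\val(B)\leq\val(W)\leq\val(A)\leq\val(Y).
\end{equation}
Call an index $i$ {\em live} for this half if $\val(Z)\leq i\leq\val(Y)$. There is at least one live index. For each live $i$, the paths $y_0\pa y_{i-1}$ and $z_{i+1}\pa z_{d+1}$ avoid $S$. Join them by row $i$ if this is the first half, or by column $i$ if it is the second, and close the resulting crossing by any return. By (\ref{eq:table}) we obtain a positive cycle, which $S$ can meet only in the core.

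\medskip
So the core contains a vertex $v$ of $S$. It follows that the block has exactly $11$ vertices of $S$, that $v$ is the only one in the core, and that the previous paragraph applies to both halves. For a live column, the return can be chosen to avoid $v$. Hence $v$ is a cell $(c,c')\in R$, and it lies on every live column. Then $r,s\notin S$, so $v$ also lies on every live row. Thus $c$ is the only live index of the first half and $c'$ is the only live index of the second. The required equalities now follow from (\ref{eq:chain}).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:reduction}}]
Part $(i)$ is Lemma~\ref{lem:complete}. For $(ii)$, let $S$ be an $L$-transversal of minimum size. It has at least $11$ vertices in each block and at least one in each outer link, so $e:=|S|-13m\geq0$. Call a block or an outer link {\em tight} if its bound is attained. At most $e$ of them are not tight.

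\medskip
Call a variable {\em sound} if the blocks and the outer links of all its occurrences are tight. At most $2e$ variables are not sound. For each occurrence $\eta$ of a sound variable, Lemma~\ref{lem:block} and Lemma~\ref{lem:coupling}, applied to the outer link $W$ of $\eta$, give
\[
\val(A_{\eta^+})=\val(B_{\eta^+})\leq\val(W)\leq\val(A_\eta).
\]
Since the occurrences are ordered cyclically, $\val(A_\eta)$ is the same for all of them. We give this value to the variable, and arbitrary values to the variables that are not sound. By Lemma~\ref{lem:block}, every constraint whose variables are both sound is satisfied. So at most $2\Delta e$ constraints are violated.
\end{proof}

\begin{proof}[{\bf Proof of Theorems~\ref{thm:main} and \ref{thm:general}}]
Apply Theorem~\ref{thm:reduction}, replace the arcs by paths according to their lengths, and set $k=13m$. The resulting digraph has size polynomial in $m+d$, and $\tau_L\leq k$ if and only if $\Phi$ is satisfiable. So assertions $(i)$ and $(ii)$ follow from the corresponding parts of Theorem~\ref{thm:csp}.

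\medskip
For $(iii)$, let $\Delta$ and $\kappa$ be as in that theorem, and take $0<\varepsilon<\kappa/(26\Delta)$. If $\tau_L\leq(1+\varepsilon)k$, then some assignment violates at most $26\Delta\varepsilon m<\kappa m$ constraints. An algorithm distinguishing $\tau_L\leq k$ from $\tau_L>(1+\varepsilon)k$ would therefore distinguish the two kinds of systems. This proves Theorem~\ref{thm:general}. Theorem~\ref{thm:main} follows by taking for $L$ the even numbers and making every arc negative.
\end{proof}

\begin{remark}
The problem of \cite{DOS12} is literally that of meeting the even cycles of a digraph. For that of \cite{FS15}, associate with a digraph $D$ the logic program that has, for each vertex $v$ with out-neighbors $u_1,\dots,u_p$, the rule $v\leftarrow\mathrm{not}\,u_1,\dots,\mathrm{not}\,u_p$. Its dependency digraph is $D$ with all arcs negative, and deleting atoms amounts to deleting vertices. Every cycle is then {\em bad}, that is, contains a negative arc. Hence:
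\begin{quote}
{\em Finding a deletion backdoor of size $k$ is {\em W[1]}-hard, both for the programs without even directed cycle and for those without bad even directed cycle.}
\end{quote}
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} also holds when arcs are deleted instead of vertices. In an unsigned digraph, replace each vertex $v$ by a path $v^-\to v^0\to v^+$ and each arc $u\to v$ by $u^+\to v^-$. This triples the length of every cycle. Each arc can be traded for an arc $v^-\to v^0$ that lies on all the cycles through it. So the least number of arcs meeting the even cycles of the new digraph is the least number of vertices meeting those of the old one.
\end{remark}

\begin{remark}
Richard \cite{R18} improved Aracena's bound to $2^{\tilde\tau^+}$, where $\tilde\tau^+$ disregards the positive cycles that have a so-called special arc. An arc is never special if its terminal vertex has a source among its in-neighbors. So adding to a signed digraph a new source, with an arc to every vertex, makes $\tilde\tau^+$ equal to $\tau^+$. Thus Theorem~\ref{thm:main} holds for $\tilde\tau^+$ as well.
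\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tractability results}\label{sec:tractability}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

G\"oke, Marx and Mnich \cite{GMM20} proved that deciding whether $k$ vertices can meet all the cycles of length greater than $\ell$ in a digraph is fixed-parameter tractable with parameter $k+\ell$.

\begin{proof}[{\bf Proof of Corollary~\ref{cor:dichotomy}}]
An ultimately periodic set that is neither finite nor cofinite is mixed, so Theorem~\ref{thm:general} applies to it. Otherwise, there is $\ell$ such that the integers greater than $\ell$ are all inside $L$ or all outside $L$. As long as there is a cycle with length in $L\cap[\ell]$, we branch on which of its vertices is deleted. This creates at most $\ell^k$ branches. When no such cycle remains, we are done if $L$ is finite, and we run the algorithm of \cite{GMM20} with the remaining budget if $L$ is cofinite.
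\end{proof}

We now return to signed digraphs.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:few}}]
Let $P$ be the set of vertices that lie on a positive cycle. A vertex of $P$ lies on at most $q$ negative cycles. The cycles through a given vertex $v$ can be listed with polynomial delay \cite{RT75}. We list $q+1$ of them, or all of them if there are fewer, and $v\in P$ if and only if one of these is positive. So $P$ can be computed. We replace $G$ by the subgraph induced by $P$, which has the same positive cycles and at most $q$ negative ones.

\medskip
Next we list the negative cycles. One of them, if there is any, can be found in polynomial time, by searching for a negative closed walk and splitting it into cycles. Having found a negative cycle $C$, we recurse on $G$ without $a$, for each arc $a$ of $C$. Every other negative cycle misses an arc of $C$, so all of them are found. The depth of the recursion is at most $q$, so this takes polynomial time.

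\medskip
For each set of negative cycles, let $H$ be their union. We discard $H$ if it has a positive cycle, using Theorem~\ref{thm:even}. Otherwise, let $G_H$ be obtained from $G$ by removing the arcs of $H$ and identifying the vertices of each strong component of $H$, keeping any loops that arise. We ask whether $G_H$ can be made acyclic by deleting at most $k$ vertices outside $H$. Theorem~\ref{thm:dfvs} answers this, once each identified vertex is replaced by $k+1$ copies. Duplication is harmless here, since all cycles have to be met.

\medskip
If such a set $S$ exists, then every cycle of $G-S$ lies in $H$, as any other cycle would give a closed walk of $G_H-S$. So $S$ meets every positive cycle. Conversely, suppose that $S$ meets every positive cycle and that $|S|\leq k$. Let $H$ be the union of all the cycles of $G-S$. Then $H$ is not discarded, it avoids $S$, and $G_H-S$ is acyclic. Hence $\tau^+\leq k$ if and only if one of the at most $2^q$ tests succeeds.
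\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{thm:main} concerns optimal and nearly optimal sets. It does not show that finding fixed points or answer sets is hard with parameter $\tau^+$, since an approximate backdoor can be used for such tasks. A wide gap remains between the ratio $1+\varepsilon$ excluded here and the ratio given by \cite{GKKW24}. {\em Can $\tau^+$ be approximated within a constant factor in time $h(\tau^+)\,n^{O(1)}$?}

\medskip
The logarithm in Theorem~\ref{thm:main}$(ii)$ is inherited from Theorem~\ref{thm:csp}, as our reduction is linear in the number of constraints. {\em Does ETH exclude an algorithm running in time $h(k)\,n^{o(k)}$?}

\medskip
Each ring contains $d$ disjoint negative cycles, so the number $\tau$ of vertices needed to meet all the cycles is large in our instances. This leaves room for an extension of Theorem~\ref{thm:few}. {\em Is computing $\tau^+$ fixed-parameter tractable with parameter $\tau$?}

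\end{document}
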